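\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newcommand{\K}{\mathbf{k}}
\newcommand{\La}{\Lambda}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\f}{\mathbf{f}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\m}{mod}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\Out}{out}
\DeclareMathOperator{\wt}{wt}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
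\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{$n$-cluster tilting subcategories for monomial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the quadratic monomial algebras that admit an $n$-cluster tilting subcategory for $n\geq 3$, and the special multiserial ones among them for $n=2$, and we list all such subcategories. This extends Vaso's classification for radical square zero algebras. For arbitrary monomial algebras and $n\geq 3$ we reduce the existence question to a finite problem, and we prove that only Nakayama algebras admit $n\ZZ$-cluster tilting subcategories. As a consequence we determine all $n$-hereditary monomial algebras for $n\geq 3$.
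\end{abstract}

\maketitle

\section*{Introduction}

Iyama's higher Auslander--Reiten theory \cite{Iya} takes place in an \emph{$n$-cluster tilting subcategory} of the module category of a finite-dimensional algebra $\La$. For $n\geq 2$ such subcategories are rare, and the algebras that have one are known only within a few families.

Most of these families consist of monomial algebras $\K Q/\cI$. We take $Q$ to be connected and write $\J$ for the arrow ideal, $A_m$ for the linearly oriented line and $\tilde A_m$ for the oriented cycle on $m$ vertices. The algebras $\K A_m/\J^l$ were treated by Vaso \cite{V19} and the algebras $\K\tilde A_m/\J^l$ by Darp\"o and Iyama \cite{DI}. The work closest to this paper is \cite{V21}, where Vaso characterizes the algebras $\K Q/\J^2$ with an $n$-cluster tilting subcategory by conditions on vertex degrees and on the lengths of certain paths. Haugland, Jacobsen and Schroll \cite{HJS} showed that the only gentle examples are radical square zero Nakayama algebras. In global dimension $n$, Sand\o y and Thibault \cite{ST} settled truncated path algebras and, for $n\geq 3$, quadratic monomial algebras. To our knowledge Oppermann and Vaso have also announced a classification for truncated path algebras of any global dimension; we have seen no written account of it and do not use it.

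Our first result concerns all monomial algebras, with no assumption on representation type or global dimension.

\begin{thmA}[Theorem \ref{thm:chains} and Corollary \ref{cor:general}]
Let $\La$ be a monomial algebra and $n\geq 3$. The indecomposable nonprojective modules $X$ with $\Ext^i_\La(X,\La)=0$ for $0<i<n$ are in bijection with the $n$-chains of paths in $\La$. Every $n$-cluster tilting subcategory of $\m\La$ has at most $\dim_\K\La$ indecomposable objects, and all such subcategories are obtained by a finite procedure from the $n$-chains.
\end{thmA}

Chains are introduced in Definition \ref{def:chain}. When $\cI$ is generated by paths of length two, the procedure can be carried out in closed form. This is our main result.

\begin{thmB}[Theorem \ref{thm:main}]
Let $\La$ be a quadratic monomial algebra and $n\geq 2$. If $n=2$, assume that $\La$ is special multiserial. Then $\La$ admits an $n$-cluster tilting subcategory if and only if $\La$ is $n$-admissible. In that case it admits exactly $n^c$ of them, where $c$ is the number of flow cycles. If $c=0$, the only one is $\add\{\tau_n^{-j}\La\mid j\geq 0\}$.
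\end{thmB}

The terms are explained in Definitions \ref{def:pre} and \ref{def:flow}. Radical square zero algebras and gentle algebras are quadratic monomial and special multiserial. So Theorem B contains the main theorem of \cite{V21} and the result of \cite{HJS} quoted above, for every $n\geq 2$. Two new kinds of vertices appear in the larger class. One occurs for every $n$. The other occurs only for $n=2$, and it produces non-selfinjective algebras with several $2$-cluster tilting subcategories, which cannot happen in radical square zero.

Theorem B does not cover $n=2$ for algebras that are not special multiserial. That case includes the $2$-representation-finite quadratic monomial algebras, for which partial classifications are given in \cite{ST,JSV}.

For $n\ZZ$-cluster tilting subcategories we need no restriction on the relations.

\begin{thmC}[Theorem \ref{thm:nZ} and Corollary \ref{cor:hereditary}]
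Let $\La$ be a monomial algebra and $n\geq 3$. If $\La$ admits an $n\ZZ$-cluster tilting subcategory, then $\La$ is a Nakayama algebra. If $\La$ has global dimension $n$, then it is $n$-hereditary if and only if $\La\cong\K A_m/\J^l$ with $nl=2(m-1)$, where $l=2$ or $l\mid(m-1)$.
\end{thmC}

Herschend, Kvamme and Vaso \cite{HKV} classified the $n\ZZ$-cluster tilting subcategories for Nakayama algebras. By Theorem C their list is complete among all monomial algebras when $n\geq 3$. For such $n$ the statement was known for radical square zero and for gentle algebras \cite{V21,HJS}, and in global dimension $n$ in the two cases of \cite{ST} mentioned above.

Section \ref{sec:prelim} fixes notation and proves a criterion in terms of $\tau_n$-orbits. Section \ref{sec:nec} proves Theorem A and derives restrictions on quadratic monomial algebras. Section \ref{sec:suff} constructs the subcategories. Section \ref{sec:main} contains Theorem B, examples, and the proof of Theorem C.

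\section{Preliminaries and notation}\label{sec:prelim}

Let $\K$ be a field and $n\geq 2$. Algebras and modules are finite-dimensional, and modules are right modules unless we say otherwise. Indecomposables are counted up to isomorphism. We write $D$ for the $\K$-dual, $\Tr$ for the transpose, $\Omega$ and $\Omega^-$ for the minimal syzygy and cosyzygy, and we put $\tau_n=\tau\Omega^{n-1}$ and $\tau_n^-=\tau^-\Omega^{-(n-1)}$. For a class $\cC$ of modules let
\[
{}^\perp\cC=\{X\mid \Ext^i_\La(X,\cC)=0\text{ for }0<i<n\},\quad
\cC^\perp=\{X\mid \Ext^i_\La(\cC,X)=0\text{ for }0<i<n\}.
\]
A functorially finite subcategory $\cC$ is \emph{$n$-cluster tilting} if $\cC={}^\perp\cC=\cC^\perp$. It is \emph{$n\ZZ$-cluster tilting} if also $\Omega^n\cC\subseteq\cC$, or equivalently $\Omega^{-n}\cC\subseteq\cC$ \cite{IJ}. Put $\cX_n={}^\perp\La$ and $\cY_n=(D\La)^\perp$. We use the following known facts and their duals.

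\begin{proposition}\label{prop:known}
Let $\La$ be an algebra.
\begin{enumerate}[label=(\alph*)]
\item The translation $\tau_n$ is a bijection from the indecomposable nonprojective modules in $\cX_n$ to the indecomposable noninjective modules in $\cY_n$, with inverse $\tau_n^-$. An $n$-cluster tilting subcategory contains $\La$ and $D\La$, lies in $\cX_n\cap\cY_n$, and is closed under $\tau_n$ and $\tau_n^-$.
\item For $X\in\cX_n$, any $Z$ and $0<i<n$ we have $\Ext^i_\La(X,Z)\cong D\Ext^{n-i}_\La(Z,\tau_nX)$.
\item If $X\in\cX_n$ is indecomposable and nonprojective, then so is $\Omega^iX$ for $0<i<n$.
\item A module $X$ lies in $\cX_2$ if and only if $\Tr X$ embeds in a projective module.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a) and (b) see \cite[Theorems 1.4.1, 1.5 and 2.3]{Iya}, and for (d) see \cite{AB}. By \cite[Proposition 3.1]{V19}, an indecomposable nonprojective module in $\cX_2$ has indecomposable syzygy. This syzygy is not projective, since the projective cover does not split. Induction gives (c).
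\end{proof}

Applying (b) twice we obtain
\begin{equation}\label{eq:shift}
\Ext^i_\La(X,Z)\cong\Ext^i_\La(\tau_nX,\tau_nZ)\qquad\text{for }X,Z\in\cX_n\text{ and }0<i<n.
\end{equation}
Call an indecomposable module $M$ \emph{periodic} if $\tau_n^jM\in\cX_n$ for all $j\geq 0$ and $\tau_n^jM\cong M$ for some $j\geq 1$. Let $\Pi$ be the set of periodic modules. Consider the condition
\begin{equation}\label{eq:T}
\tau_n^j(D\La)\in\cX_n\quad\text{for all }j\geq 0.\tag{T}
\end{equation}
The next result is a variant of \cite[Theorem 1]{V19}, which deals with representation-directed algebras. Its first step is close to the theory of precluster tilting subcategories \cite{IS}.

\begin{proposition}\label{prop:criterion}
Assume that $\cX_n$ has only finitely many indecomposables. If $\La$ admits an $n$-cluster tilting subcategory, then \eqref{eq:T} holds. If \eqref{eq:T} holds, then $\tau_n^j(D\La)=0$ for large $j$, we have
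\[
\cC_0:=\add\{\tau_n^j(D\La)\mid j\geq 0\}=\add\{\tau_n^{-j}\La\mid j\geq 0\},
\]
and the $n$-cluster tilting subcategories are exactly the categories $\add(\cC_0\cup\cD)$, where $\cD\subseteq\Pi$ satisfies
\begin{equation}\label{eq:D}
\cD=\Pi\cap{}^\perp\cD=\Pi\cap\cD^\perp.
\end{equation}
\end{proposition}

\begin{proof}
The first claim follows from Proposition \ref{prop:known}(a). Assume \eqref{eq:T}. On indecomposable nonprojective modules in $\cX_n$, the map $\tau_n$ is one-to-one and its values are noninjective. Hence the $\tau_n$-orbit of an indecomposable injective has no repetitions, and different injectives have disjoint orbits. By finiteness each of these orbits ends in a projective. By counting, every indecomposable projective ends one of them. This gives the vanishing, the two descriptions of $\cC_0$, and $\cC_0\subseteq\cX_n\cap\cY_n$.

We claim that ${}^\perp\cC_0=\add(\cC_0\cup\Pi)$. If $Z\in\cC_0\cup\Pi$ and $C\in\cC_0$, then \eqref{eq:shift} gives $\Ext^i_\La(Z,C)\cong\Ext^i_\La(\tau_n^jZ,\tau_n^jC)=0$ for $0<i<n$ and large $j$. Conversely, let $Z\in{}^\perp\cC_0$ be indecomposable. Then $Z\in\cX_n$. As $\cC_0=\add(D\La,\tau_n\cC_0)$, formula \eqref{eq:shift} shows that $\tau_nZ\in{}^\perp\cC_0$. Thus the whole orbit of $Z$ lies in $\cX_n$. If it reaches a nonzero projective, then $Z\in\cC_0$. Otherwise $Z$ is periodic, by finiteness and because $\tau_n$ is one-to-one. This proves the claim, and dually $\cC_0^\perp=\add(\cC_0\cup\Pi)$.

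An $n$-cluster tilting subcategory contains $\cC_0$, so it lies in ${}^\perp\cC_0$ and equals $\add(\cC_0\cup\cD)$ for some $\cD\subseteq\Pi$. A category of this form is functorially finite, and by the claim it equals its two perpendicular categories exactly when \eqref{eq:D} holds.
\end{proof}

From now on $\La=\K Q/\cI$ is \emph{monomial}: $Q$ is a finite connected quiver and $\cI$ is an admissible ideal generated by paths. Paths are composed from left to right, and $s(p)$, $t(p)$ denote the source and target of $p$. The \emph{nonzero} paths, those outside $\cI$, form a basis of $\La$. We write $p^*$ for the dual basis vector of $p$. A nonzero path $p$ is \emph{right maximal} if $p\alpha=0$ for every arrow $\alpha$.

For a vertex $v$, let $\In(v)$ and $\Out(v)$ be the sets of arrows ending and starting at $v$. Their sizes form the \emph{degree} $\delta(v)=(\delta^-(v),\delta^+(v))$. We put $P(v)=e_v\La$ and $I(v)=D(\La e_v)$, and $S(v)$ is the simple module at $v$.

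The algebra $\La$ is \emph{quadratic} if $\cI$ is generated by paths of length two. It is \emph{special multiserial} if for each arrow $\alpha$ there is at most one arrow $\gamma$ with $\alpha\gamma\neq 0$ and at most one arrow $\beta$ with $\beta\alpha\neq 0$. We need the following theorem of Zimmermann Huisgen.

\begin{theorem}[{\cite[Theorem I]{ZH}}]\label{thm:ZH}
Over a monomial algebra, the kernel of a homomorphism between projective left modules is isomorphic to a direct sum of modules $\La p$ with $p$ a nonzero path.
\end{theorem}

\section{Necessary conditions}\label{sec:nec}

\subsection{Chains of paths}
A \emph{left antichain} is a nonempty set $A$ of nontrivial nonzero paths with a common target $u$, none of which is a suffix of another. Let $R(A)$ consist of the nonzero paths $r$ starting at $u$ such that $ar=0$ for all $a\in A$, and such that no proper prefix of $r$ has this property. Dually we define a \emph{right antichain} $B$, with common source $w$, and the set $L(B)$. We drop the braces around singletons in $R$ and $L$. Put
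\begin{align*}
X(A)&=\Tr(\La e_u/\La A)=\coker\Big(P(u)\to\bigoplus_{a\in A}P(s(a))\Big),\\
Y(B)&=\tau(e_w\La/B\La)=\ker\Big(\bigoplus_{b\in B}I(t(b))\to I(w)\Big).
\end{align*}
Since $\La e_u/\La A$ is local and nonprojective, $X(A)$ is indecomposable and nonprojective, and the displayed presentation is minimal. Dual statements hold for $Y(B)$.

\begin{definition}\label{def:chain}
An \emph{$n$-chain} is a sequence $(A_1,\dots,A_n)$ in which $A_1$ is a left antichain, $A_n$ is a right antichain, each of $A_2,\dots,A_{n-1}$ consists of one nontrivial nonzero path, and
\[
A_{i+1}=R(A_i),\qquad A_i=L(A_{i+1})\qquad\text{for }1\leq i<n.
\]
\end{definition}

Two consecutive singletons in a chain form a perfect pair in the sense of Chen, Shen and Zhou \cite{CSZ}. The next two results adapt their description of Gorenstein projective modules.

\begin{lemma}\label{lem:chain}
For a left antichain $A$, we have $X(A)\in\cX_n$ if and only if $A=A_1$ for an $n$-chain $(A_1,\dots,A_n)$. In this case
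\[
\tau_nX(A)\cong Y(A_n)\qquad\text{and}\qquad\Omega^nX(A)\cong\bigoplus_{b\in A_n}b\La.
\]
Dually, $Y(B)\in\cY_n$ if and only if $B$ is the last term of an $n$-chain.
\end{lemma}

\begin{proof}
Put $X=X(A)$, $A_1=A$ and $A_2=R(A_1)$. The kernel of the map presenting $X$ is $\Omega^2X=\bigoplus_{r\in A_2}r\La$. Whenever $\Omega^iX\cong r\La$ with $A_i=\{r\}$, we put $A_{i+1}=R(A_i)$ and get $\Omega^{i+1}X\cong\bigoplus_{r'\in A_{i+1}}r'\La$. If $X\in\cX_n$, then $A_2,\dots,A_{n-1}$ are singletons and $A_n\neq\varnothing$ by Proposition \ref{prop:known}(c). The same holds if $A$ begins an $n$-chain.

In either case $X$ has a minimal projective resolution $P_n\to\dots\to P_0$ in which $P_1,\dots,P_{n-1}$ are indecomposable and $P_i\to P_{i-1}$ is left multiplication by the elements of $A_i$. Apply $\Hom_\La(-,\La)$. In degree $i$, for $0<i<n$, the image is $\La A_i$ and the kernel is $\La L(A_{i+1})$. Hence $\Ext^i_\La(X,\La)=0$ if and only if $A_i=L(A_{i+1})$. Finally $\Omega^{n-1}X\cong P_{n-1}/A_n\La$, so $\tau_nX\cong Y(A_n)$.
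\end{proof}

\begin{theorem}\label{thm:chains}
Let $n\geq 3$. Then $(A_1,\dots,A_n)\mapsto X(A_1)$ is a bijection from the $n$-chains to the indecomposable nonprojective modules in $\cX_n$. Dually, the indecomposable noninjective modules in $\cY_n$ are the modules $Y(A_n)$. The category $\cX_n$ has at most $\dim_\K\La$ indecomposables.
\end{theorem}

\begin{proof}
Let $X\in\cX_n$ be indecomposable and nonprojective, with minimal projective resolution $P_\bullet$. As $\Ext^1_\La(X,\La)=\Ext^2_\La(X,\La)=0$, the module $\Tr X$ is isomorphic to the kernel of $\Hom_\La(P_2,\La)\to\Hom_\La(P_3,\La)$. It is indecomposable and nonprojective. By Theorem \ref{thm:ZH} we get $\Tr X\cong\La p\cong\La e_{s(p)}/\La L(p)$ for a nontrivial path $p$ with $L(p)\neq\varnothing$. Thus $X\cong X(L(p))$, and Lemma \ref{lem:chain} gives surjectivity.

Suppose that $X(A)\cong X(A')$. Then $A$ and $A'$ have the same target $u$, and $(\La A)x=\La A'$ for a unit $x\in e_u\La e_u$. Each $a\in A$ occurs in $ax$ with nonzero coefficient, and $\La A'$ is spanned by paths. So $A\subseteq\La A'$, and by symmetry $A=A'$. This gives injectivity.

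A chain is determined by the path in $A_2$. Hence there are at most $\dim_\K\La-|Q_0|$ chains, and there are $|Q_0|$ indecomposable projectives.
\end{proof}

Combining this with Proposition \ref{prop:criterion} completes Theorem A.

\begin{corollary}\label{cor:general}
Let $n\geq 3$. Then $\La$ admits an $n$-cluster tilting subcategory if and only if \eqref{eq:T} holds and \eqref{eq:D} has a solution. The subcategories correspond bijectively to the solutions, and each has at most $\dim_\K\La$ indecomposables.
\end{corollary}

Both conditions involve only finitely many explicit modules. Indeed, \eqref{eq:T} says that, starting from any indecomposable injective, one can repeat the step $X(A_1)\mapsto Y(A_n)$ until a projective is reached. The set $\Pi$ consists of the modules on the cycles of this step.

Theorem \ref{thm:chains} also restricts the shape of the projectives.

\begin{lemma}\label{lem:arms}
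Assume that $\La\in\cY_3$. Let $cr_1$ and $cr_2$ be right maximal paths starting at $x$, where $r_1$ and $r_2$ begin with different arrows and $c$ may be trivial. Then no other right maximal path starts at $x$, and $P(x)\cong Y(\{r_1,r_2\})$.
\end{lemma}

\begin{proof}
Let $m_1=cr_1,m_2=cr_2,m_3,\dots,m_k$ be the right maximal paths starting at $x$. They form a basis of the socle of $P(x)$. The projective cover $\pi\colon\bigoplus_j\La e_{t(m_j)}\to DP(x)$ sends a path $q$ in the $j$-th summand to $d^*$ if $m_j=dq$, and to $0$ if $q$ is not a suffix of $m_j$. The module $P(x)$ is not injective, so it has the form $Y(B)$ by Theorem \ref{thm:chains}. Hence $K=\ker\pi$ is local.

Let $\gamma$ be the first arrow of $r_1$. For $y=(y_j)\in K$, let $\varphi(y)$ be the sum, over all $j$ with $m_j=c\gamma q_j$ for some $q_j$, of the coefficient of $\gamma q_j$ in $y_j$. For an arrow $\alpha\neq\gamma$ we have $\varphi(\alpha y)=0$. Moreover $\varphi(\gamma y)$ is the coefficient of $(c\gamma)^*$ in $\pi(y)=0$. So $\varphi$ vanishes on $\rad K$. The element $z=(r_1,-r_2,0,\dots,0)\in K$ has $\varphi(z)=1$, and therefore $K=\La z$. If $k\geq 3$, then $(m_1,0,-m_3,0,\dots,0)$ lies in $K$ but not in $\La z$. Thus $k=2$, and $DP(x)\cong(\La e_{t(r_1)}\oplus\La e_{t(r_2)})/\La z\cong DY(\{r_1,r_2\})$.
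\end{proof}

In particular, if $\La\in\cY_3$ and $\delta^+(v)\geq 2$, then $\delta^+(v)=2$ and exactly two right maximal paths start at $v$. We call them the \emph{arms} at $v$.

\subsection{\texorpdfstring{$n$}{n}-pre-admissible algebras}
From here until the end of Section \ref{sec:suff}, the algebra $\La$ is quadratic. A path of length two \emph{passes through} its middle vertex.

For a vertex $v$, let $Z_v$ be the bipartite graph on $\In(v)\sqcup\Out(v)$ in which $\beta$ and $\gamma$ are joined when $\beta\gamma=0$. For an arrow $\alpha\colon x\to y$, delete $\alpha\in\In(y)$ and its neighbours from $Z_y$ to obtain $Z^+(\alpha)$. Delete $\alpha\in\Out(x)$ and its neighbours from $Z_x$ to obtain $Z^-(\alpha)$. The following proof uses explicit cocycles, in the manner of \cite[Section 3]{ST}.

\begin{lemma}\label{lem:graphs}
Assume that $\Ext^1_\La(D\La,\La)=0$.
\begin{enumerate}[label=(\alph*)]
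\item Each graph $Z_v$ has at most one connected component.
\item For each arrow $\alpha$, the graphs $Z^-(\alpha)$ and $Z^+(\alpha)$ together have at most one connected component.
\end{enumerate}
\end{lemma}

\begin{proof}
An extension of $I(y)$ by $P(x)$ is given by linear maps $f_\alpha\colon I(y)e_{s(\alpha)}\to P(x)e_{t(\alpha)}$ such that $f_\beta(m)\gamma+f_\gamma(m\beta)=0$ for each relation $\beta\gamma$. It splits if and only if $f_\alpha(m)=g(m)\alpha-g(m\alpha)$ for a linear map $g$ that respects the vertices. In that case we write $f=\partial g$.

For nonzero paths $p$ starting at $x$ and $q$ ending at $y$, let $p\otimes q$ send $q^*$ to $p$ and all other basis vectors to $0$. Let $[p,\alpha,q]$ be the family with $f_\alpha=p\otimes q$ and all other components zero. A symbol containing a zero path is zero. In the equation of a relation $\beta\gamma$, the family $[p,\beta,q]$ contributes $p\gamma\otimes q$ and the family $[p,\gamma,q]$ contributes $p\otimes\beta q$. For $t(p)=v=s(q)$ we have
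\[
\partial(p\otimes q)=\sum_{\gamma\in\Out(v)}[p\gamma,\gamma,q]-\sum_{\beta\in\In(v)}[p,\beta,\beta q].
\]
Give $p\otimes q$ degree $pq$ and $[p,\alpha,q]$ degree $p\alpha^{-1}q$ in the free group on the arrows. Then $\partial$ preserves degrees. In the sums below, $\beta$ runs over incoming arrows and $\gamma$ over outgoing arrows.

(a) Take $x=y=v$. For a component $W$ of $Z_v$ put
\[
f_W=\sum_{\gamma\in W}[\gamma,\gamma,e_v]-\sum_{\beta\in W}[e_v,\beta,\beta].
\]
The only nonzero contributions are multiples of $\gamma\otimes\beta$ for edges $\beta\gamma$ of $W$, and they cancel. So the $f_W$ are linearly independent cocycles of trivial degree. The coboundaries of trivial degree are the multiples of $\partial(e_v\otimes e_v)$, which proves (a).

(b) Let $\alpha\colon x\to y$. For components $W$ of $Z^+(\alpha)$ and $W'$ of $Z^-(\alpha)$ put
\[
f_W=\sum_{\gamma\in W}[\alpha\gamma,\gamma,e_y]-\sum_{\beta\in W}[\alpha,\beta,\beta],\qquad
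f_{W'}=\sum_{\gamma\in W'}[\gamma,\gamma,\alpha]-\sum_{\beta\in W'}[e_x,\beta,\beta\alpha].
\]
In the equation of a relation $\beta\gamma$ through $y$, the family $f_W$ contributes $(1_W(\gamma)-1_W(\beta))\,\alpha\gamma\otimes\beta$. If $\alpha\gamma\neq 0$, then $\beta\neq\alpha$, so $\beta$ and $\gamma$ are adjacent in $Z^+(\alpha)$ and the coefficient is zero. There are no other contributions. Hence $f_W$ is a cocycle, and symmetrically so is $f_{W'}$.

These cocycles have degree $\alpha$, are linearly independent, and do not involve $[\alpha,\alpha,\alpha]$. The coboundaries of degree $\alpha$ are spanned by
\[
\partial(\alpha\otimes e_y)=\sum_Wf_W-[\alpha,\alpha,\alpha]\qquad\text{and}\qquad
\partial(e_x\otimes\alpha)=\sum_{W'}f_{W'}+[\alpha,\alpha,\alpha].
\]
So the span of our cocycles, which consists of coboundaries, has dimension at most one.
\end{proof}

If $\delta^-(t(\alpha))\geq 2$, then $Z^+(\alpha)$ is nonempty, and dually. If $\In(v)=\{\beta\}$ and $\beta\gamma\neq 0$, then $\gamma$ is isolated in $Z_v$, and dually. So Lemma \ref{lem:graphs} gives two properties.
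\begin{enumerate}[label=(P\arabic*)]
\item Every arrow $x\to y$ has $\delta^+(x)=1$ or $\delta^-(y)=1$.
\item If a nonzero path passes through $v$, then $\delta^-(v)\geq 2$ and $\delta^+(v)\geq 2$.
\end{enumerate}

\begin{lemma}\label{lem:crossing}
Assume \textup{(P1)} and \textup{(P2)}. Let $\In(v)=\{\beta_1,\dots,\beta_m\}$ and $\Out(v)=\{\gamma_1,\dots,\gamma_m\}$ with $m\geq 3$, and suppose that $\beta_i\gamma_j\neq 0$ exactly when $i=j$.
\begin{enumerate}[label=(\alph*)]
\item If $m\geq 4$, then $\tau_2^-P(v)\notin\cY_2$.
\item If $m=3$, then $I(v)\in\cX_2$ and $\tau_2I(v)\cong P(v)$. The module $\tau I(v)$ is the five-dimensional indecomposable representation of the $D_4$-quiver $\In(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a_i=s(\beta_i)$ and $b_i=t(\gamma_i)$. By (P1) we have $\delta^+(a_i)=\delta^-(b_i)=1$. So the arrows $\beta_i$ form an $m$-subspace quiver $H$, and by (P2) the module $P(a_i)\cong I(b_i)$ has basis $e_{a_i},\beta_i,\beta_i\gamma_i$. Let $E$ be an indecomposable representation of $H$ with $E_v\neq 0$. Viewed as a $\La$-module, it has the minimal injective copresentation
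\[
0\to E\to I(v)\otimes E_v\to\bigoplus_iI(a_i)\otimes(E_v/E_{a_i}).
\]
Therefore $\Omega^-E$ is semisimple of length $\sum_i\dim(E_v/E_{a_i})$, and $\tau^-E$ is the cokernel of $P(v)\otimes E_v\to\bigoplus_iP(a_i)\otimes(E_v/E_{a_i})$. The image of this map contains the socle of its target. So $\tau^-E$ is again a representation of $H$, with $E_v/E_{a_i}$ at $a_i$ and $\coker(E_v\to\bigoplus_iE_v/E_{a_i})$ at $v$.

Now take $E=\Omega^-P(v)=\coker(P(v)\to\bigoplus_iI(b_i))$. It consists of the $m$ coordinate lines in $\K^m/\K(1,\dots,1)$, so it is indecomposable. Hence $F=\tau_2^-P(v)=\tau^-E$ is indecomposable, with dimension $m-2$ at each $a_i$ and dimension $m^2-3m+1$ at $v$. Then $\Omega^-F$ is semisimple of length $m(m-1)(m-3)$. For $m\geq 4$ it is decomposable, and (a) follows from the dual of Proposition \ref{prop:known}(c).

For $m=3$ we get $F\cong I(v)$, so $\tau I(v)\cong E$. As $E$ is a quotient of an injective, $\Tr I(v)\cong DE$ embeds in a projective. Thus $I(v)\in\cX_2$ by Proposition \ref{prop:known}(d). The dual computation gives $\tau_2I(v)\cong P(v)$.
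\end{proof}

\begin{definition}\label{def:pre}
A vertex $v$ is
\begin{itemize}
\item \emph{plain} if no nonzero path passes through it;
\item a \emph{bridge} if $\delta(v)=(2,2)$ and exactly one nonzero path of length two passes through it;
\item a \emph{crossing} if $\delta(v)=(3,3)$ and its arrows can be numbered so that $\beta_i\gamma_j\neq 0$ exactly when $i=j$.
\end{itemize}
The algebra $\La$ is \emph{$n$-pre-admissible} if (P1) holds and every vertex is a bridge or is plain of degree $(0,0)$, $(0,1)$, $(1,0)$, $(1,1)$, $(1,2)$ or $(2,1)$. For $n=2$ we also allow crossings and plain vertices of degree $(2,2)$.
\end{definition}

When all vertices are plain, this is the notion of the same name in \cite{V21}.

\begin{proposition}\label{prop:pre}
Assume that $\La$ admits an $n$-cluster tilting subcategory, and that $n\geq 3$ or $\La$ is special multiserial. Then $\La$ is $n$-pre-admissible.
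\end{proposition}

\begin{proof}
We first show that $\La$ is special multiserial also when $n\geq 3$. Suppose that $\beta\gamma_1\neq 0\neq\beta\gamma_2$ for distinct arrows $\gamma_1,\gamma_2$, and let $r_1,r_2$ be the arms at $t(\beta)$. Since $\La$ is quadratic, $\beta r_1$ and $\beta r_2$ are right maximal. Lemma \ref{lem:arms} gives $P(s(\beta))\cong Y(\{r_1,r_2\})\cong P(t(\beta))$. It also shows that the dimensions of these projectives differ by one, a contradiction. The other half of the condition is dual.

So the nonzero paths of length two through a vertex $v$ form a partial matching between $\In(v)$ and $\Out(v)$. If $\beta\in\In(v)$ is unmatched, then $Z^+(\beta)$ is the graph on $\In(v)\setminus\{\beta\}$ with no edges, so $\delta^-(v)\leq 2$ by Lemma \ref{lem:graphs}(b). In that case also $\delta^+(v)\leq 2$: either some outgoing arrow is unmatched and the dual argument applies, or $\delta^+(v)<\delta^-(v)$.

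Thus either both degrees are at most two, or the matching is perfect and $\delta(v)=(m,m)$ with $m\geq 3$. In the first case, the connectedness of $Z_v$ leaves only bridges and plain vertices of degree other than $(0,2)$ and $(2,0)$. In the second case $n=2$ by Lemma \ref{lem:arms}, and then $m=3$ by Lemma \ref{lem:crossing}(a).

Finally, let $v$ be plain of degree $(2,2)$ and suppose that $n\geq 3$. By (P1) and (P2) the arms at $v$ are arrows, so $P(v)\cong Y(\Out(v))$. But $L(\Out(v))=\In(v)$ is not a singleton, contradicting Lemma \ref{lem:chain}.
\end{proof}

For the rest of this section and in Section \ref{sec:suff} we assume that $\La$ is $n$-pre-admissible. Then (P2) holds, and every nonzero path has length at most two. Call an arrow at a bridge \emph{free} if it is not part of the nonzero path through that bridge.

Since $\La$ is quadratic, the sets $R(A)$ and $L(B)$ consist of arrows. So the $2$-chains are the maximal complete bipartite subgraphs of the graphs $Z_v$ with both sides nonempty. They are:
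\begin{enumerate}[label=(C\arabic*)]
\item $(\{\beta\},\{\gamma\})$ at a vertex of degree $(1,1)$;
\item $(\In(v),\{\gamma\})$, where $\delta(v)=(2,1)$, or $v$ is a bridge and $\gamma$ is free;
\item $(\{\beta\},\Out(v))$, where $\delta(v)=(1,2)$, or $v$ is a bridge and $\beta$ is free;
\item $(\{\beta_i\},\Out(v)\setminus\{\gamma_i\})$ and $(\In(v)\setminus\{\beta_i\},\{\gamma_i\})$ at a crossing;
\item $(\In(v),\Out(v))$ at a plain vertex of degree $(2,2)$.
\end{enumerate}

Let $E$ be a nonempty set of arrows with a common source or a common target. We write $M(E)$ for the indecomposable module of dimension $|E|+1$ whose diagram is the star $E$. The arrows acting nontrivially on $M(E)$ are exactly those in $E$. For an arrow $\alpha\colon x\to y$, the definitions together with (P1) and (P2) give
\begin{equation}\label{eq:table}
X(\{\alpha\})\cong\begin{cases}S(x)&\text{if }\delta^+(x)=1,\\ M(\Out(x)\setminus\{\alpha\})&\text{otherwise,}\end{cases}\quad
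Y(\{\alpha\})\cong\begin{cases}S(y)&\text{if }\delta^-(y)=1,\\ M(\In(y)\setminus\{\alpha\})&\text{otherwise.}\end{cases}
\end{equation}
Likewise $X(A)\cong M(A)$ for a two-element set $A\subseteq\In(v)$, and $Y(B)\cong M(B)$ for a two-element set $B\subseteq\Out(v)$.

\begin{lemma}\label{lem:list}
The algebra $\La$ is representation-finite. The indecomposable nonprojective modules in $\cX_2$ are the modules $X(A)$, where $A$ is the first term of a $2$-chain, and the modules $I(v)$, where $v$ is a crossing.
\end{lemma}

\begin{proof}
A nonzero path $\beta\gamma$ spans the socle of $P(s(\beta))\cong I(t(\gamma))$. If it acts nontrivially on a module, then this projective-injective module embeds and splits off. All other indecomposables are therefore modules over $\K Q/\J^2$. By (P1), each component of the separated quiver of $Q$ is a star with at most three arrows. So by \cite[Section X.2]{ARS} these indecomposables are the simples, the modules $M(E)$, and two five-dimensional modules for each crossing $v$, supported on $\In(v)$ and on $\Out(v)$.

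Let $X\in\cX_2$ be indecomposable and nonprojective. By Proposition \ref{prop:known}(d), the indecomposable nonprojective left module $\Tr X$ embeds in the radical of a projective. An arrow $\beta$ acts nontrivially on such a radical only if $\beta\gamma\neq 0$ for some arrow $\gamma$. In that case $\delta^-(t(\beta))\geq 2$ and $\delta^+(s(\beta))=1$.

Comparing with the list above, we see that $\Tr X$ is one of the following. It may be simple, or equal to $DM(E)$ with $E\subseteq\In(v)$ and $\delta^-(v)\geq 2$. Then $\Tr X\cong\La e_v/\La A$ for a nonempty set $A$ of arrows, so $X\cong X(A)$. Otherwise it is the five-dimensional left module supported on $\In(v)$ for a crossing $v$, and $X\cong I(v)$ by Lemma \ref{lem:crossing}(b). Lemmas \ref{lem:chain} and \ref{lem:crossing}(b) finish the proof.
\end{proof}

\subsection{Flow paths}
The next definition extends the flow paths of \cite{V21}.

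\begin{definition}\label{def:flow}
An arrow $\gamma$ \emph{continues} an arrow $\beta$ if $t(\beta)=s(\gamma)=v$ and either $\delta(v)=(1,1)$, or $v$ is a crossing and $\beta\gamma\neq 0$. Each arrow continues at most one arrow and is continued by at most one. So the arrows of $Q$ are partitioned into maximal sequences $\f=\alpha_1\cdots\alpha_\ell$ in which each arrow continues the previous one. We call $\f$ a \emph{flow cycle} if $\alpha_1$ continues $\alpha_\ell$, and a \emph{flow path} otherwise. Flow cycles are taken up to rotation.

For a flow path, put $q^-=1$ if $s(\alpha_1)$ has degree $(2,1)$, or is a bridge at which $\alpha_1$ is free. Put $q^+=1$ if $t(\alpha_\ell)$ has degree $(1,2)$, or is a bridge at which $\alpha_\ell$ is free. In all other cases, and for flow cycles, these numbers are $0$. The \emph{weight} of $\f$ is
\[
\wt(\f)=\ell+q^-+q^++(\text{number of passages of $\f$ through crossings}).
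\]
The algebra $\La$ is \emph{$n$-admissible} if it is $n$-pre-admissible and $n$ divides the weight of every flow path and every flow cycle.
\end{definition}

We attach a sequence of modules to $\f$. Start with
\[
X(\{\alpha_1\}),\ Y(\{\alpha_1\}),\ X(\{\alpha_2\}),\ Y(\{\alpha_2\}),\ \dots,\ X(\{\alpha_\ell\}),\ Y(\{\alpha_\ell\}),
\]
read cyclically if $\f$ is a flow cycle. Where $\gamma$ continues $\beta$ at a vertex $v$ of degree $(1,1)$, we have $Y(\{\beta\})\cong S(v)\cong X(\{\gamma\})$, and we list this module only once. Where $\gamma$ continues $\beta$ at a crossing $v$, we keep both modules and note that
\begin{equation}\label{eq:cross}
Y(\{\beta\})\cong X(\In(v)\setminus\{\beta\}),\qquad X(\{\gamma\})\cong Y(\Out(v)\setminus\{\gamma\}).
\end{equation}
Finally, put $X(\In(s(\alpha_1)))$ in front if $q^-=1$, and put $Y(\Out(t(\alpha_\ell)))$ at the end if $q^+=1$. Let $N=\wt(\f)$. The result is a sequence $M_0,\dots,M_N$ for a flow path, and a family $(M_j)_{j\in\ZZ/N\ZZ}$ for a flow cycle.

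\begin{lemma}\label{lem:orbits}
\begin{enumerate}[label=(\alph*)]
\item For a flow path, $M_0$ is injective and $M_N$ is projective. Every indecomposable nonprojective injective is the module $M_0$ of a flow path, or is $I(v)$ for a crossing or a plain vertex $v$ of degree $(2,2)$. In the last two cases $I(v)\in\cX_2$ and $\tau_2I(v)\cong P(v)$.
\item If $\f$ is a flow cycle, or a flow path and $0\leq j\leq N-n$, then $M_j\in\cX_n$ and $\tau_nM_j\cong M_{j+n}$.
\item If $\f$ is a flow path, $0\leq j<N$ and $j>N-n$, then $M_j\notin\cX_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $x=s(\alpha_1)$. If $q^-=1$, then $M_0\cong M(\In(x))\cong I(x)$. If $\delta(x)=(0,1)$, then $M_0\cong S(x)\cong I(x)$. Otherwise $\Out(x)=\{\alpha_1,\gamma\}$, where no nonzero path of length two ends in $\gamma$, and $M_0\cong M(\{\gamma\})\cong I(t(\gamma))$. Dually $M_N$ is projective.

The first two cases account for every nonprojective $I(y)$ with $\delta^-(y)\neq 1$, apart from the stated exceptions. Let $\In(y)=\{\gamma\}$. If $\delta^+(s(\gamma))=1$, or if a nonzero path of length two ends in $\gamma$, then $I(y)$ is projective. Otherwise $I(y)$ arises in the third case. The claim about the exceptions follows from (C5), Lemma \ref{lem:chain} and Lemma \ref{lem:crossing}(b).

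(b), (c) Suppose first that $q^+=1$ and $j=N-1$. Then $M_j=Y(\{\alpha_\ell\})$ is either $S(v)$ with $\delta(v)=(1,2)$, or $M(\{\beta\})$ where $\beta$ is the incoming arrow of a bridge that is not free. Neither module is projective. By \eqref{eq:table}, a simple $X(A)$ sits at a vertex with $\delta^+=1$, and a two-dimensional $X(A)$ is $M(\{\gamma\})$ with $\delta^+(s(\gamma))=2$. As $\delta^+(s(\beta))=1$, Lemma \ref{lem:list} gives $M_j\notin\cX_2$, so $M_j\notin\cX_n$.

In all other cases $M_j\cong X(A)$, where $A$ is $\{\alpha_i\}$, or $\In(s(\alpha_1))$, or a set $\In(v)\setminus\{\beta\}$ as in \eqref{eq:cross}. By the list (C1)--(C5), no $2$-chain begins with $A$ if $A=\{\alpha_\ell\}$ ends a flow path with $q^+=0$. This is the case $j=N-1$. For every other $A$ the list gives a $2$-chain $(A,B)$, and $Y(B)\cong M_{j+2}$ by construction and \eqref{eq:cross}. By Lemma \ref{lem:chain} this proves (b) and (c) for $n=2$.

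For $n\geq 3$ there are no crossings. Let $A_1,\dots,A_N$ be the sets $\{\alpha_1\},\dots,\{\alpha_\ell\}$, preceded by $\In(s(\alpha_1))$ if $q^-=1$ and followed by $\Out(t(\alpha_\ell))$ if $q^+=1$. Then $A=A_{j+1}$. By (C1)--(C3), the only possible $n$-chain beginning with $A_{j+1}$ is $(A_{j+1},\dots,A_{j+n})$. It exists exactly when $j+n\leq N$ or $\f$ is a flow cycle, and then $Y(A_{j+n})\cong M_{j+n}$. Now apply Lemma \ref{lem:chain}.
\end{proof}

\begin{corollary}\label{cor:T}
Condition \eqref{eq:T} holds if and only if $n$ divides the weight of every flow path. In that case the indecomposables in $\cC_0$ are the projectives, the injectives, and the modules $M_j$ of flow paths with $n\mid j$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:orbits}, the orbit $M_0,M_n,M_{2n},\dots$ of a flow path ends in the projective $M_N$ if $n\mid N$, and leaves $\cX_n$ otherwise. The orbits of all other injectives stay in $\cX_n$ and consist of injectives and projectives.
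\end{proof}

\section{Sufficient conditions}\label{sec:suff}

By Lemma \ref{lem:list}, Proposition \ref{prop:criterion} applies to $\La$. It remains to find $\Pi$ and to solve \eqref{eq:D}.

\begin{lemma}\label{lem:periodic}
The periodic modules are the modules $M_j$ of the flow cycles, and these are pairwise non-isomorphic. If $M_j$ belongs to a flow cycle, $M'\in\Pi$ and $0<i<n$, then $\Ext^i_\La(M_j,M')\neq 0$ if and only if $M'\cong M_{j+i}$.
\end{lemma}

\begin{proof}
The modules of a flow cycle are periodic by Lemma \ref{lem:orbits}(b). They are simples at vertices of degree $(1,1)$ and modules $M(E)$ for two-element sets $E$ at crossings. Each such simple or set occurs at most once among all flow cycles.

Conversely, a periodic module is neither projective nor injective. By Lemma \ref{lem:list} it is $X(A)$ for a $2$-chain $(A,B)$ of one of the types (C1)--(C4). Hence it is a module $M_j$ of a flow path or a flow cycle. A flow path is impossible, since by Lemma \ref{lem:orbits} the orbit would reach a projective or leave $\cX_n$.

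If $n\geq 3$, a flow cycle meets only vertices of degree $(1,1)$. Then $\La=\K\tilde A_m/\J^2$, the $M_j$ are the simple modules, and $\Omega M_j\cong M_{j+1}$. The claim about extensions follows.

Let $n=2$. By (P1), on a flow cycle every crossing is preceded and followed by a vertex of degree $(1,1)$. So one of $M_{j-2}$, $M_j$, $M_{j+2}$ is simple. By \eqref{eq:shift} and Lemma \ref{lem:orbits}(b) we may assume that $M_j=S(y)$ with $\Out(y)=\{\alpha\}$. Write $M'=Y(B)$, where $B$ is a single arrow or a two-element set as in \eqref{eq:cross}. The minimal injective copresentation of $Y(B)$ shows that $\Ext^1_\La(S(y),Y(B))\neq 0$ if and only if $B$ has source $y$. This means that $B=\{\alpha\}$, that is, $M'\cong M_{j+1}$.
\end{proof}

\begin{proposition}\label{prop:D}
A set $\cD\subseteq\Pi$ satisfies \eqref{eq:D} if and only if, for every flow cycle $\f$, the integer $n$ divides $\wt(\f)$ and $\{j\mid M_j\in\cD\}$ is a residue class modulo $n$.
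\end{proposition}

\begin{proof}
By Lemma \ref{lem:periodic} we can treat each flow cycle separately. Let $N$ be its weight, and consider the $N$-periodic set $U=\{j\in\ZZ\mid M_j\in\cD\}$. Condition \eqref{eq:D} says that
\[
j\in U\iff j+1,\dots,j+n-1\notin U\iff j-1,\dots,j-n+1\notin U.
\]
Assume this. Then $U$ is nonempty, and consecutive elements $d<d'$ of $U$ satisfy $d'-d\geq n$. If $d'-d>n$, the first equivalence would give $d+1\in U$. So $U$ is a residue class modulo $n$, and $N$-periodicity forces $n\mid N$. Conversely, a residue class satisfies both equivalences.
\end{proof}

\section{Main result and applications}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\La$ be a quadratic monomial algebra and $n\geq 2$. If $n=2$, assume that $\La$ is special multiserial. Then $\La$ admits an $n$-cluster tilting subcategory if and only if $\La$ is $n$-admissible.

In that case $\La$ is representation-finite. Its $n$-cluster tilting subcategories are obtained by choosing a residue class modulo $n$ for each flow cycle and taking the additive closure of
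\begin{itemize}
\item the projective and the injective modules,
\item the modules $M_j$ of flow paths with $n\mid j$, and
\item the modules $M_j$ of flow cycles with $j$ in the chosen class.
\end{itemize}
If there are $c$ flow cycles, this gives exactly $n^c$ subcategories. For $c=0$ the only one is $\add\{\tau_n^{-j}\La\mid j\geq 0\}$. For $n\geq 3$ we have $c=0$ unless $\La=\K\tilde A_m/\J^2$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:pre} we may assume that $\La$ is $n$-pre-admissible. Then $\La$ is representation-finite by Lemma \ref{lem:list}. Now combine Proposition \ref{prop:criterion}, Corollary \ref{cor:T} and Proposition \ref{prop:D}. Different choices give different subcategories by Lemma \ref{lem:periodic}, whose proof also shows the last sentence.
\end{proof}

\begin{remark}
If $\cI=\J^2$, all vertices are plain, and a flow path $\mathbf v$ with $k$ vertices has weight $k+q(\mathbf v)$ in the notation of \cite{V21}. So we recover \cite[Theorem B]{V21}. In a gentle algebra each arrow is in at most one relation on each side. An $n$-pre-admissible gentle algebra therefore has only plain vertices with both degrees at most one, which recovers \cite[Theorem 3.1]{HJS}.
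\end{remark}

\begin{example}
\begin{enumerate}[label=(\alph*)]
\item Let $n\geq 2$. Let $Q$ consist of two oriented cycles, of lengths $n$ and $2n-2$, that share one vertex $v$. Let $\cI$ be generated by all paths of length two, except the one that passes through $v$ along the first cycle. Then $v$ is a bridge. The two cycles are flow paths, of weights $n$ and $2n$. So $\La$ has a unique $n$-cluster tilting subcategory. Its only indecomposable that is neither projective nor injective is the simple module at the vertex opposite $v$ on the second cycle.
\item Let $Q$ consist of $c=3$ oriented triangles $v\to b_i\to a_i\to v$ that share the vertex $v$. Let $\cI$ be generated by all paths of length two, except the three paths $a_i\to v\to b_i$. Then $v$ is a crossing, and each triangle is a flow cycle of weight $4$. The algebra is not selfinjective and has exactly eight $2$-cluster tilting subcategories.
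\end{enumerate}
\end{example}

\subsection{\texorpdfstring{$n\ZZ$}{nZ}-cluster tilting subcategories}
We return to arbitrary monomial algebras. The next proof uses that an $n\ZZ$-cluster tilting subcategory is closed under $\Omega\tau^-$ and $\Omega^-\tau$, an observation we take from \cite[Section 2]{HKV}.

\begin{theorem}\label{thm:nZ}
Let $\La=\K Q/\cI$ be a monomial algebra and $n\geq 3$. If $\La$ admits an $n\ZZ$-cluster tilting subcategory $\cC$, then $Q=A_m$ or $Q=\tilde A_m$ for some $m$.
\end{theorem}

\begin{proof}
We use two facts and their duals.
\begin{enumerate}[label=(F\arabic*)]
\item If $Y(B)\in\cC$, then $L(B)=\{p\}$ for a path $p$ with $R(p)=B$, and $b\La\in\cC$ for all $b\in B$. Indeed, $B$ ends an $n$-chain with $n\geq 3$, and $\bigoplus_{b\in B}b\La\cong\Omega^n\tau_n^-Y(B)\in\cC$ by Lemma \ref{lem:chain}.
\item If $E$ is a left antichain with target $z$ and $D(\La e_z/\La E)\in\cC$, then $E$ is a singleton $\{b\}$ and this module is $Y(\{b\})$. Indeed, its minimal injective copresentation is $I(z)\to\bigoplus_{b\in E}I(s(b))$, and the second term is indecomposable by Theorem \ref{thm:chains}.
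\end{enumerate}
Call $v$ a \emph{fork} if $\delta^+(v)\geq 2$. By duality it is enough to show that there are no forks. By Lemma \ref{lem:arms}, a fork $v$ has two arms $r_1,r_2$, and $Y(\{r_1,r_2\})\cong P(v)\in\cC$. By (F1) there is a path $p_v$ with
\[
L(\{r_1,r_2\})=\{p_v\}\qquad\text{and}\qquad R(p_v)=\{r_1,r_2\}.
\]
Call an arm $r$ \emph{good} if $Y(\{r\})\in\cC$.

\emph{Step 1: the two arms at a fork are not both good.} Otherwise (F1) gives $L(r_i)=\{p_i\}$ and $R(p_i)=\{r_i\}$ for $i=1,2$. Both $p_i$ are suffixes of $p_v$, so we may assume that $p_2$ is a suffix of $p_1$. Then $p_1r_2=0$. Hence $r_1$ is a prefix of $r_2$, which is false.

\emph{Step 2: if an arm $r$ at $v$ is not good, then there is a fork with one arm shorter than $r$ and the other of length one.} Write $r=\gamma r^\circ=r'\varepsilon$ with arrows $\gamma$ and $\varepsilon$, and put $z=t(r)$. By (F1) we have $S(z)\cong r\La\in\cC$. By (F2) we get $S(z)\cong Y(\{\varepsilon\})$, so $L(\varepsilon)$ has a single element by (F1). This element is a suffix of $p_vr'$, because $p_vr'\neq 0=p_vr$. It is longer than $r'$, because $r\neq 0$. Hence
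\begin{equation}\label{eq:suffix}
\text{every nonzero path $y$ ending at $s(\varepsilon)$ with $y\varepsilon=0$ has $r'$ as a suffix.}
\end{equation}

Suppose that $R(\gamma)=\varnothing$. Then $\gamma\La$ is projective and lies in $\cC$. Its basis consists of the nontrivial prefixes of $r$. So $D(\gamma\La)\cong\La e_z/\La E$, where $E$ consists of the minimal nonzero paths ending at $z$ that are not suffixes of $r^\circ$. As $r\in E$, fact (F2) shows that $r$ is good, a contradiction.

So we can choose $q\eta\in R(\gamma)$ with $\eta$ an arrow. Then $\gamma q\neq 0$, so $r=\gamma qd$ for some path $d$. Moreover $q\eta\neq 0$ and $\gamma q\eta=0$.

We claim that $d$ is right maximal. Suppose that $d\zeta\neq 0$ for an arrow $\zeta$. The dual of (F2), applied to $S(z)$, gives $\Out(z)=\{\zeta\}$ and $S(z)\cong X(\{\zeta\})$. The dual of (F1) then gives $D(\La\zeta)\in\cC$. Now $\La\zeta\cong\La e_z/\La L(\zeta)$, and $L(\zeta)$ contains a suffix $b$ of $r$ since $r\zeta=0$. By (F2) we have $Y(\{b\})\in\cC$. As $r$ is not good, $b$ is a suffix of $r^\circ=qd$. If $d$ were trivial, then $\zeta=\eta$ and $r^\circ\zeta=q\eta\neq 0$, contradicting $b\zeta=0$. So $d$ is nontrivial, and $d\zeta\neq 0$ shows that $b=q_1d$ for a suffix $q_1$ of $q$.

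Write $r=cb$, so that $cq_1=\gamma q$. By (F1) we have $L(b)=\{p\}$ and $R(p)=\{b\}$. The path $p$ is a suffix of $p_vc$, because $p_vc\neq 0=p_vcb$. It has $c$ as a suffix, because $cb\neq 0$. Hence $pq_1\eta=0$, while $q_1\eta\neq 0$. So $b=q_1d$ is a prefix of $q_1\eta$. This forces $d=\eta$ and $r=\gamma q\eta=0$, a contradiction. The claim follows.

Since $\eta$ starts at $w=s(d)$, the right maximal path $d$ is nontrivial. It does not begin with $\eta$, because $\gamma q\eta=0$. Thus $w$ is a fork. One of its arms is $d$, which is shorter than $r$, and the other begins with $\eta$. Write $d=d'\varepsilon$. Then $p_wd'\neq 0=p_wd'\varepsilon$, so $r'=\gamma qd'$ is a suffix of $p_wd'$ by \eqref{eq:suffix}. Hence $\gamma q$ is a suffix of $p_w$, and $p_w\eta=0$. As $R(p_w)$ is the set of arms at $w$, the second arm is $\eta$.

\emph{Step 3.} Suppose that a fork exists. By Step 1 some arm is not good. Choose such an arm $r$ of minimal length, among all forks. Step 2 gives a fork whose arms are both shorter than $r$. Both are then good, contradicting Step 1.
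\end{proof}

\subsection{\texorpdfstring{$n$}{n}-hereditary monomial algebras}
Let $\La$ have global dimension $n$, and let $\nu_n$ be the derived Nakayama functor composed with the shift $[-n]$. The algebra $\La$ is \emph{$n$-representation-finite} if it has an $n$-cluster tilting subcategory with an additive generator. It is \emph{$n$-representation-infinite} if $\nu_n^{-j}\La$ is a module for all $j\geq 0$. A connected algebra is $n$-hereditary if and only if one of these two conditions holds \cite[Theorem 3.4]{HIO}.

\begin{corollary}\label{cor:hereditary}
Let $\La$ be a monomial algebra of global dimension $n\geq 3$. Then $\La$ is not $n$-representation-infinite. It is $n$-representation-finite if and only if $\La\cong\K A_m/\J^l$ with $nl=2(m-1)$, where $l=2$ or $l\mid(m-1)$.
\end{corollary}

\begin{proof}
If $\La$ is $n$-representation-infinite, then $\tau_n^{-j}\La\cong\nu_n^{-j}\La$ is nonzero and lies in $\cY_n$ for all $j\geq 0$. This is impossible by Theorem \ref{thm:chains} and the dual of Proposition \ref{prop:criterion}.

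In global dimension $n$ every $n$-th syzygy is projective, so every $n$-cluster tilting subcategory is $n\ZZ$-cluster tilting. By Theorem \ref{thm:nZ}, an $n$-representation-finite monomial algebra is therefore a Nakayama algebra. By \cite[Theorem 3]{V19}, the $n$-representation-finite Nakayama algebras of global dimension $n$ are exactly those in the statement.
\end{proof}

\begin{remark}
Sand\o y and Thibault \cite[Theorem B]{ST} exhibit a $2$-representation-finite quadratic monomial algebra with a vertex of degree $(4,4)$. So Theorem \ref{thm:nZ} and Corollary \ref{cor:hereditary} do not extend to $n=2$, and the extra hypothesis for $n=2$ in Theorem \ref{thm:main} cannot be dropped.
\end{remark}

\end{document}
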